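\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\qu}{/\kern-.7ex/}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\cor}[1]{\langle\!\langle #1 \rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
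\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quantum Kirwan via the tangent line]{The K-theoretic quantum Kirwan map\\ via the tangent line at the root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a complex reductive group $G$ act on a smooth polarized projective
or convex quasiprojective variety $X$, with locally free quotient
$X \qu G$. We give a direct proof of the theorem of Gonz\'alez and
Woodward that there is a canonical formal map
\[ \kappa_X^G : QK_G^0(X) \to QK^0(X \qu G) \]
whose linearizations are homomorphisms, and which is surjective for
free quotients. The method is to twist every push-forward by the
tangent line at the outgoing marking. A boundary divisor then
contributes the sum of its components, as it does in cohomology, so
that neither alternating sums over strata nor the inverse of the
Maurer-Cartan map are needed. We also account for permutations of
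unmarked bubbles, which affect the formula for $\kappa_X^G$ when the
bulk deformation is non-zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the passage from the equivariant quantum K-theory
of a variety to the quantum K-theory of its geometric invariant theory
(git) quotient. Let $G$ be a complex reductive group acting on a smooth
variety $X$ with polarization $\cL$. Assume that the stabilizers on the
semistable locus are finite, and write $Y = X \qu G$ for the stack
$X^{\sst}/G$. Restriction to $X^{\sst}$ defines the classical Kirwan map
\begin{equation} \label{classical}
\kappa_0 : K_G^0(X) \to K^0(Y).
\end{equation}
It is surjective in algebraic K-theory because equivariant coherent
sheaves extend from $X^{\sst}$ to $X$, see Thomason \cite{th}. It is
surjective in topological K-theory, when the moment map is proper, by
Harada-Landweber \cite[Theorem 3.1]{hl}.

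In cohomology, Woodward \cite{wo} quantized the Kirwan map by
integrating over the moduli stacks $\Mbar_n^G(\bA,X)$ of affine gauged
maps. The homomorphism property comes from the equivalence of two
fibers of a morphism $f$ from these stacks to $\P^1$; see also
Nguyen-Woodward-Ziltener \cite{nwz}. Gonz\'alez and Woodward carried
the construction over to the quantum K-theory of Givental \cite{gi} and
Lee \cite{lee}, with coefficients in the equivariant Novikov ring
$\Lambda_X^G$. We give a new proof of their main result
\cite[Theorem 1.1]{gw}:

\begin{theorem} \label{main}
Suppose that the smooth polarized $G$-variety $X$ is projective or
convex quasiprojective, and that $X \qu G$ is locally free. Then there
is a canonical formal map $\kappa_X^G : QK_G^0(X) \to QK^0(X \qu G)$
such that
\[ D_\alpha \kappa_X^G (a \star_\alpha b) =
D_\alpha \kappa_X^G(a) \star_{\kappa_X^G(\alpha)} D_\alpha \kappa_X^G(b). \]
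If the quotient is free, then $\kappa_X^G$ is surjective: it has a
formal right inverse, and every $D_\alpha \kappa_X^G$ is onto.
\end{theorem}

In K-theory the structure sheaf of a reducible divisor is not the sum
of those of its components. The argument of \cite{gw} therefore expands
each fiber of $f$ as an alternating sum over strata of all
codimensions. It resums the result using the inverse of a non-linear
\emph{Maurer-Cartan map}, which also enters the definition of
$\kappa_X^G$. The recent work of Gonz\'alez \cite{go} on shift
operators uses the same alternating sums and the same map.

Our proof uses only the components. Let $T$ be the tangent line to the
domain at the outgoing marking $z_0$, the \emph{root}, and define
\begin{equation} \label{tau}
\tau(\alpha) = \sum_{n \ge 0,\, d} \frac{q^d}{n!}\,
\ev^d_{0,*} \left( T \otimes \ev_1^* \alpha \otimes \dots \otimes
\ev_n^* \alpha \right),
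\end{equation}
where $\ev^d_{0,*}$ is virtual push-forward from $\Mbar_n^G(\bA,X,d)$.
We show that the structure sheaf of either fiber of $f$ is filtered by
line bundles on its components, namely the products of the tangent
lines at the roots of the bubbles. The quantum product is itself a
push-forward of $T$, so one can then argue as in cohomology. There is
nothing to resum, and it does not matter that $f^{-1}(\infty)$ fails to
have normal crossings.

If $\tau(0) = 0$ this proves the homomorphism property, and
$\kappa_X^G = \tau$ is the map of \cite{gw}, now in closed form. In
general there is a further step, which is absent from \cite{gw}.
Bubbles without markings can be permuted, so $\tau$ takes values in
Givental's permutation-equivariant theory \cite{gip}. We construct a
canonical change of coordinates $\varphi$ that carries this product to
the ordinary one, and put $\kappa_X^G = \varphi \circ \tau$. Some
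correction is necessary: in Example \ref{toric} the formula of
\cite{gw} does not give a homomorphism.

The closest precedent for the twist is an observation of Buch-Mihalcea
\cite[Remark 5.3]{bm}, implicit in \cite{gi}: in the quantum product,
the inverse pairing can be traded for the ideal sheaf of a boundary
divisor. Buch-Chaput-Mihalcea-Perrin \cite{bcmp} use this to prove
positivity for flag varieties, and note that the divisor is a cotangent
class. What we add is the corresponding statement for the trees of
bubbles in affine gauged maps. That unordered bubbles lead to
permutation-equivariant invariants is known from \cite{gip} and from
the quasimap wall-crossing of Zhang-Zhou \cite{zz}.

We use no result of \cite{gw}. The inputs are the foundations needed
there as well: properness of the moduli stacks, and the basic
properties of virtual structure sheaves. They are stated in Sections
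\ref{push} and \ref{affine}, where we also make explicit two points
left implicit in \cite{gw}, namely the quantum K-ring of an orbifold
and the role of convexity.

\section{Quantum K-theory and the tangent line}

In this section we fix conventions, prove the filtration lemma on which
the paper rests, and write the quantum product as a push-forward.

\subsection{Virtual push-forwards} \label{push}

All K-groups have rational coefficients, and may be algebraic or even
topological. The identities that we prove relate algebraic classes on
moduli stacks, so topological insertions are allowed as in
\cite[Section 4]{lee}. The \emph{energy} of $d \in H_2^G(X,\Q)$ is
$\langle d, c_1^G(\cL) \rangle$, and $\Lambda_X^G$ consists of the sums
$\sum c_d q^d$ with finitely many terms below each energy bound. The
energies that occur lie in $\frac1N \Z_{\ge 0}$ for some fixed $N$. A
\emph{formal map} is a power series whose Taylor coefficients are
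symmetric multilinear maps. Ours have constant terms of positive
energy, so they can be composed, and they can be evaluated on classes
of positive energy.

We treat two targets together. For $X$ we use the quotient by $G$ of
the stack of genus zero stable maps, and for $Y$ the stack of genus
zero twisted stable maps \cite{agv}. We set
\[ QK_G^0(X) = K_G^0(X) \widehat\otimes \Lambda_X^G, \qquad
QK^0(Y) = K^0(I_Y) \widehat\otimes \Lambda_X^G, \]
where the inertia stack $I_Y$ equals $Y$ in the free case. The markings
are $z_0, \dots, z_n$. The tangent line to the coarse curve at $z_0$ is
$T$, and $L = T^{-1}$. The symbol $\ev_{0,*}$ always includes a factor
$\cO^{\vir}$.

If $Y$ is an orbifold, the marking $z_i$ is a $\mu_m$-gerbe over the
moduli stack, with projection $\pi_i$, cotangent line $\ell_i$, and a
map $e_i$ to $I_Y$. With $P_i = 1 + \ell_i + \dots + \ell_i^{m-1}$ we
put
\begin{equation} \label{orb}
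\ev_i^* a = \pi_{i,*} (P_i \otimes e_i^* a), \qquad
\ev_{0,*} F = \check{e}_{0,*} \left( P_0 \otimes
\pi_0^* (F \otimes \cO^{\vir}) \right),
\end{equation}
where $\check e_0$ is $e_0$ followed by inversion on $I_Y$. On classes
from the rigidified inertia stack, $\ev_i^*$ is the usual
pull-back.\footnote{Those classes alone do not give an associative
product. For $Y = B\Z_2$, the sign character would have square $1$ and
would annihilate the twisted sector. The group $K(I_Y)$ is also the one
that appears in the proof of the toric presentation in
\cite[Section 4]{gw}.}

By a \emph{curve} we mean a coarse prestable domain of genus zero, with
each component labelled by its energy. Labels add when a node is
smoothed, so they change the stack of curves only by an \'etale map, as
in Costello \cite{co}. We keep only the stable curves, those in which
each component of energy zero has at least three special points. For
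fixed $n$ and total energy they form a stack of finite type. A
\emph{cut} of a curve is a decomposition into a connected subcurve
containing $z_0$, the \emph{base}, and the connected components of the
rest, the \emph{branches}. Each branch is rooted at its node, and these
nodes count as markings of the base. We use two standard properties.

\begin{itemize}
\item {\rm (Pull-back)} The class $\cO^{\vir}$ is the virtual pull-back
of the structure sheaf of the stack of curves. Virtual pull-back is
defined on Grothendieck groups of coherent sheaves, and commutes with
finite push-forward and with tensoring by vector bundles, see Qu
\cite{qu}. In the orbifold case one first pulls back along the flat map
from twisted curves to coarse curves \cite{ol}.

\item {\rm (Cutting nodes)} Over a stack of curves with a cut,
$\ev_{0,*}$ is a composition: one applies $\ev_{0,*}$ on each branch
and inserts the result at the corresponding marking of the base. Indeed
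the maps form a fiber product, the normalization sequence makes the
obstruction theories compatible with the diagonal, and base change
applies; see \cite[Section 3]{lee} and \cite[Part III, Section 7]{wo}.
\end{itemize}

Both properties are equivariant for permutations of markings and of
branches. The second explains \eqref{orb}. At a node twisted to order
$m$ the fiber product is taken over the rigidified inertia stack
\cite[Section 5]{agv}. The smoothing parameter of the coarse node is
the $m$-th power of that of the twisted node. So the locus where the
coarse node persists is a thickening of the fiber product, of class
$\sum_{j=0}^{m-1} (\ell_+ \ell_-)^j$, where $\ell_\pm$ are the
cotangent lines of the two sides. Since $\mu_m$ acts on $\ell_\pm$ by
inverse faithful characters, this is the $\mu_m$-invariant part of
$P_+ P_-$, as required.

\subsection{A filtration lemma}

The following lemma takes the place of inclusion-exclusion.

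\begin{lemma} \label{filter}
Let $\nu : \tilde D \to D$ be a finite morphism of stacks of finite
type, $J \subset \cO_{\tilde D}$ an ideal, and $h$ a locally constant
function from $\tilde D$ to a totally ordered set. Suppose that,
smooth-locally on $D$, these data come by flat base change from a model
of the following form: $D = \Spec A$, and $\tilde D$ is a finite
disjoint union of closed subschemes $D_B$, on each of which $h$ has a
constant value $h(B)$. Suppose that there are elements
$\sigma_B \in A$ and subrings $A_B \subset A$ such that
\begin{itemize}
\item {\rm (Generators)} $A_B$ restricts isomorphically to $\cO(D_B)$,
and $\sigma_B$ restricts to a non-zero-divisor that generates $J$ on
$D_B$;
\item {\rm (Triangularity)} $\sigma_B$ vanishes on $D_{B'}$ if
$B' \ne B$ and $h(B') \ge h(B)$;
\item {\rm (Spanning)} $A = \sum_B \sigma_B A_B$.
\end{itemize}
Then $[\cO_D] = \nu_* [J]$.
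\end{lemma}

\begin{proof}
Let $F_k \subset \cO_D$ be the ideal of functions whose pull-backs
vanish where $h > k$. We claim that $\cO_D \to \nu_* \cO_{\tilde D}$ is
injective, and that restriction to $\{h = k\}$ maps $F_k$ onto
$\nu_* (J|_{h = k})$. The $F_k$ then form a finite filtration of
$\cO_D$ with these quotients.

Both claims can be checked in the model. Write a non-zero $g \in A$ as
$\sum \sigma_B g_B$ with $g_B \in A_B$, and let $k_0$ be the greatest
$h(B)$ for which $g_B \ne 0$. By triangularity, $g$ restricts to
$\sigma_B g_B$ on each $D_B$ with $h(B) \ge k_0$. This is non-zero for
some $B$ with $h(B) = k_0$, which proves injectivity. It also shows
that $g \in F_k$ exactly when $k \ge k_0$. In that case the
restrictions of $g$ to the $D_B$ with $h(B) = k$ are the
$\sigma_B g_B$, and these $g_B$ can be prescribed at will.
\end{proof}

In our applications $\tilde D$ parametrizes curves with a cut, and $h$
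is the \emph{height}
\[ h = (\text{energy of the base},\ \text{number of markings of the base}), \]
ordered lexicographically. The height strictly increases when the base
absorbs a component that has positive energy or at least three special
points.

\subsection{The quantum product}

We use the following charts. Order the vertices of the dual tree of a
curve away from the vertex $o$ that carries $z_0$. On the component of
a vertex $v$, choose a coordinate $x_v$ with its pole at the special
point leading to $z_0$. A versal deformation is given by
\begin{equation} \label{chart}
x_v = p_w + \delta_w x_w \qquad (w \text{ a child of } v),
\end{equation}
where the smoothing parameters $\delta_w$, the positions $p_w$ of the
nodes, and the positions of the markings vary freely. We suppress the
positions, which only contribute a smooth factor. The function $x_o$ is
unique up to affine transformations, so for distinct $i,j \ge 1$
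\[ \sigma_{ij} = (x_o(z_j) - x_o(z_i))\, d(1/x_o) \]
is a global section of $L$. If the paths from $o$ to $z_i$ and $z_j$
part at $v$, then by \eqref{chart} this section is a unit times
$\prod_{o < w \le v} \delta_w$.

Fix a set $I$ of at least two markings other than $z_0$. The
$\sigma_{ij}$ with $i,j \in I$ generate an invertible subsheaf
$\bar L \subset L$, whose dual we denote by $\bar T$. Let $\nu$ be the
gluing map from the stack of curves with a cut that has one branch,
containing $I$. A prime denotes the corresponding object for a branch.

\begin{proposition} \label{chain}
We have $\nu^* \bar T = \bar T'$ and $\bar T - T = \nu_* T'$,
equivariantly for the permutations of $z_1, \dots, z_n$ that preserve
$I$.
\end{proposition}

\begin{proof}
Let $o < v_1 < \dots < v_k$ be the common part of the paths to the
markings in $I$, and write $\delta_j = \delta_{v_j}$. Then
$\bar L = \delta_1 \cdots \delta_k L$. In this trivialization its
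generating sections are the differences of the values of $x_{v_k}$ at
the markings in $I$. The same is true for the branch, so
$\nu^* \bar L = \bar L'$.

Apply Lemma \ref{filter} to the divisor $D$ with ideal
$\bar L \otimes T = (\delta_1 \cdots \delta_k)$, taking
$J = \bar L' \otimes T'$. The cuts give the subschemes
$D_j = \{ \delta_j = 0 \}$, whose heights increase strictly with $j$.
On $D_j$ the ideal $J$ is generated by
$\sigma_j = \delta_{j+1} \cdots \delta_k$, which vanishes on $D_{j'}$
for $j' > j$. Let $A_j$ be generated by the variables other than
$\delta_j$. A monomial that is non-zero on $D$ lies in $\sigma_j A_j$,
where $\delta_j$ is the last of $\delta_1, \dots, \delta_k$ that does
not divide it. Hence $1 - \bar L \otimes T = \nu_* (\bar L' \otimes T')$,
and we multiply by $\bar T$. The filtration is canonical, so it is
equivariant.
\end{proof}

\begin{definition} {\rm (Correlators and product)}
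Let $t = (t_1, t_2, \dots)$ be a sequence of classes on the target, and
$F$ a class on the stack of curves. Following \cite{gip}, put
\begin{multline*}
\cor{a_1, \dots, a_n ; F}_t = \\
\sum_{d,k} \frac{q^d}{k!} \sum_{g \in \Sg_k} \tr_g \ev^d_{0,*}
\Big( F \otimes \bigotimes_{i=1}^n \ev_i^* a_i \otimes
\bigotimes_{c} \bigotimes_{j \in c} \ev_{n+j}^* t_{|c|} \Big),
\end{multline*}
where $\Sg_k$ permutes the last $k$ markings and $c$ runs over the
cycles of $g$. The trace is additive in the class attached to any one
cycle, because the cross terms in a tensor power are permuted without
fixed points. We extend it $\Lambda_X^G$-linearly in that class. Define
\[ a \star_t b = \cor{a, b; T}_t, \qquad
\star_\alpha = \star_{(\alpha,0,0,\dots)}. \]
\end{definition}

Take $I = \{z_1,z_2\}$ in Proposition \ref{chain}, so that $\bar T$ is
trivial, and cut the node. A permutation has trace zero on the
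components of $\tilde D$ that it moves, so each of its cycles lies on
one side of the cut. We obtain
\begin{equation} \label{product}
\cor{a,b;1}_t = a \star_t b + \cor{a \star_t b; 1}_t .
\end{equation}
For $t = (\alpha,0,\dots)$ the correlators are the ordinary ones, and
$\Id + \cor{\,\cdot\,;1}_t$ is the invertible operator that converts
the classical pairing into the quantum pairing. Thus \eqref{product}
says that $\star_\alpha$ is the product of Givental and Lee.

The class $1$ is a unit for $\star_t$, by the usual string argument.
Forgetting a marking that carries $1$ pushes $T$ forward to zero,
because $\cO(-z_0)$ has no cohomology in genus zero. The factors $P_i$
do not affect this, as their exponents are less than $m$. Only the term
with $d = 0$ and three markings survives in $1 \star_t a$, and it
equals $a$.

\section{The Kirwan map as a twisted push-forward}

In this section we prove the homomorphism property for the map $\tau$
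of \eqref{tau}.

\subsection{Scaled curves and affine gauged maps} \label{affine}

We recall the definitions from Woodward \cite{wo} and
Gonz\'alez-Solis-Woodward \cite{gsw}.

\begin{definition} {\rm (Affine gauged maps)}
A \emph{scaling} of a prestable curve $(C, z_0, \dots, z_n)$ of genus
zero is a section $\lambda$ of $\P(\omega_C \oplus \cO_C)$ with the
following properties.
\begin{itemize}
\item {\rm (Components)} On each component $\lambda$ is infinite, zero,
or a non-zero multiple of $dx_v$. In the last case the component is
\emph{colored}.
\item {\rm (Monotonicity)} The component carrying $z_0$ and the
children of an infinite component are infinite or colored. The children
of any other component are zero. No $z_i$ with $i \ge 1$ lies on an
infinite component.
\end{itemize}
An \emph{affine gauged map} consists of a scaled curve, possibly
twisted at $z_0$ and at the nodes where $\lambda = \infty$, and a
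representable map $u : C \to X/G$ such that
\begin{itemize}
\item {\rm (Map)} $u$ sends $\lambda^{-1}(\infty)$ to $Y$, and its
$G$-bundle is trivial on $\lambda^{-1}(0)$;
\item {\rm (Stability)} each component of energy zero has at least
three special points, or at least two if it is colored.
\end{itemize}
\end{definition}

The energy of each component is non-negative, and vanishes only if $u$
is constant there. For projective $X$, the part of $\Mbar_n^G(\bA,X)$
below any energy bound is a proper Deligne-Mumford stack
\cite[Theorem 1.1]{gsw}. It has a perfect obstruction theory over the
stack of twisted scaled curves, dual to the derived push-forward of
$u^* T_{X/G}$ \cite[Part II]{wo}. The two properties in Section
\ref{push} hold for it, with stable labelled scaled curves in place of
curves.

For quasiprojective $X$, convexity serves here, as in \cite{gw}, to
supply properness. Precisely, we use that $Y$ and the stacks of affine
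gauged maps of bounded energy are proper, and that the evaluation maps
for stable maps to $X$ of bounded energy are proper. For surjectivity
in topological K-theory we also use that the moment map is proper.

The charts \eqref{chart} extend to scaled curves. On a colored
component, rescale $x_v$ so that $\lambda = dx_v$ throughout the
deformation, and put $s_v = 1$. On an infinite component write
$\lambda = dx_v / s_v$, with $s_v$ near zero. Since
$dx_v = \delta_w\, dx_w$, the nearby scalings are the solutions of
\begin{equation} \label{balanced}
s_v = \delta_w s_w \qquad (v \text{ infinite},\ w \text{ a child of } v).
\end{equation}
For $\delta_w = 0$ this equation is the monotonicity condition, and on
the zero components $\lambda$ is determined by its values on the
colored ones. These are the balanced gluing parameters of Ma'u-Woodward
\cite{mw}. For $v$ infinite or colored, let $R_v$ be the ring generated
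by the $\delta_w$ with $w > v$ and the $s_w$ with $w \ge v$ infinite,
modulo \eqref{balanced}.

\begin{lemma} \label{domain}
The ring $R_v$ is a domain, and $s_v \ne 0$ in it.
\end{lemma}

\begin{proof}
If $v$ is colored or has no children, $R_v$ is a polynomial ring.
Otherwise it is the tensor product over $\C[s_v]$ of the rings
$R_w[\delta_w]$, for $w$ a child of $v$. By induction these are
torsion-free, hence flat, over $\C[s_v]$. So $R_v$ is flat over
$\C[s_v]$, and embeds in the domain
$R_v[s_v^{-1}] = \C[s_v^{\pm 1}] \otimes \bigotimes_w R_w[s_w^{-1}]$.
\end{proof}

Thus, up to a smooth factor, a neighborhood of the origin in
$\Spec R_o$ is a chart for the stack of scaled curves, which we take
with its reduced structure. The expression
\[ \rho = s_o\, d(1/x_o) \]
is unchanged by affine transformations of $x_o$, so it is a global
section of $L$.

\subsection{The two boundary divisors}

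For $n \ge 2$ consider
\[ f = \int_{z_1}^{z_2} \lambda = \sigma_{12} / \rho . \]
In a chart, let $v$ be the vertex at which the paths to $z_1$ and $z_2$
part. If $v$ is infinite or colored, then $f$ is a unit times $1/s_v$.
If $v$ is zero and $v_0 < v_1 < \dots < v_k = v$ is the path from the
colored vertex below it, then $f$ is a unit times
$\delta_{v_1} \cdots \delta_{v_k}$. So $f$ is a morphism from the stack
of scaled curves to $\P^1$. Its fibers over $0$ and $\infty$ are
Cartier divisors, and
\begin{equation} \label{equiv}
[\cO_{f^{-1}(0)}] = 1 - f^* \cO(-1) = [\cO_{f^{-1}(\infty)}].
\end{equation}

Let $\nu_0$ be the gluing map for cuts with a single branch, which has
zero scaling and contains $z_1$ and $z_2$. Here the base is a scaled
curve. Let $\nu_\infty$ be the gluing map for cuts whose base has
infinite scaling, with $z_1$ and $z_2$ on different branches. Here the
branches are scaled curves.

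\begin{proposition} \label{fibers}
On the stack of scaled curves,
\[ [\cO_{f^{-1}(0)}] = \nu_{0,*}\, T', \qquad
[\cO_{f^{-1}(\infty)}] = \nu_{\infty,*} \bigotimes_{\mathrm{branches}} T'. \]
\end{proposition}

\begin{proof}
The variables $\delta_{v_1}, \dots, \delta_{v_k}$ do not occur in
\eqref{balanced}. So the proof of Proposition \ref{chain} gives the
first formula, with $J \cong T'$ the ideal of the section
$\sigma'_{12}$.

For the second, apply Lemma \ref{filter} with $J \cong \bigotimes T'$
the ideal of the product of the sections $\rho'$ of the branches. In a
chart $A = R_o/(s_v)$ with $v$ infinite. The possible bases are the
subtrees $B$ of infinite vertices that contain $o$ and $v$. Let
$\partial B$ be the set of vertices outside $B$ whose parents are in
$B$. Then
\[ D_B = \{ s_w = 0 \text{ for } w \in B,\ \
\delta_w = 0 \text{ for } w \in \partial B \}. \]
The remaining variables generate a subring $A_B$ of $A$ that restricts
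isomorphically to
\[ \cO(D_B) = \C[\delta_w : w \in B,\ w \ne o] \otimes
\bigotimes_{w \in \partial B} R_w , \]
the product of the charts for the base and the branches. On $D_B$ the
ideal $J$ is generated by $\sigma_B = \prod_{w \in \partial B} s_w$,
which is a non-zero-divisor by Lemma \ref{domain}.

To check triangularity, let $B' \ne B$ with $h(B') \ge h(B)$. Then $B'$
is not contained in $B$, so it contains some $w \in \partial B$. Hence
$s_w$, and with it $\sigma_B$, vanishes on $D_{B'}$.

To check spanning, take a monomial $M$ that is non-zero in $A$. Use
\eqref{balanced} to eliminate factors $\delta_w s_w$ for as long as
possible, remembering that $s_w = 1$ for colored $w$. Each step lowers
the degree in the variables $\delta$, so the process stops. Let $B$ be
the set of infinite vertices $w$ such that $M$ contains no $s_{w'}$
with $w' \le w$. Then $v \in B$, since $s_{w'}$ is a multiple of $s_v$
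for $w' \le v$. For $w \in \partial B$, the monomial $M$ is divisible
by $s_w$ and therefore not by $\delta_w$. Hence $M \in \sigma_B A_B$.
\end{proof}

\begin{example}
Suppose that $v = o$ has two infinite children, each with two colored
leaves as children. The chart is the threefold
$\delta_1 s_1 = \delta_2 s_2$. The divisor $f^{-1}(\infty)$ consists of
four planes through its singular point, so it does not have normal
crossings. The four elements $\sigma_B$ are $s_1 s_2$, $s_1$, $s_2$ and
$1$.
\end{example}

\subsection{The homomorphism property}

Write $\tau(0) = \sum_d q^d \tau_d$. By stability, only classes $d$ of
positive energy occur. Put
\begin{equation} \label{tr}
t_r = \sum_d q^{rd} \tau_d \quad (r \ge 2), \qquad
t(\alpha) = (\tau(\alpha), t_2, t_3, \dots).
\end{equation}

\begin{theorem} \label{hom}
For all $a, b \in QK_G^0(X)$,
\[ D_\alpha \tau (a \star_\alpha b) =
D_\alpha \tau(a) \star_{t(\alpha)} D_\alpha \tau(b). \]
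\end{theorem}

\begin{proof}
By \eqref{equiv} and Proposition \ref{fibers},
\[ \nu_{0,*}\, T' = \nu_{\infty,*} \bigotimes T' . \]
Pull this identity back to $\Mbar_{n+2}^G(\bA,X,d)$ and tensor with
$T$. Insert $a$ at $z_1$, $b$ at $z_2$ and $\alpha$ at the other $n$
markings. Then apply $\ev_{0,*}$ and sum with weights $q^d/n!$. We
evaluate each side by cutting nodes. Every piece carries the tangent
line at its root, and summing over the distributions of the $n$
markings gives a separate exponential series on each piece that can
carry them.

On the left, the branch is a stable map to $X$ modulo $G$, and gives
$a \star_\alpha b$. The base is an affine gauged map, and applies
$D_\alpha \tau$ to this class.

On the right, the base is a stable map to $Y$. The branches containing
$z_1$ and $z_2$ give $D_\alpha \tau(a)$ and $D_\alpha \tau(b)$. The
other branches, say $k$ of them, are unordered. So we order them and
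take $\Sg_k$-invariants, that is, we average the traces of the
$g \in \Sg_k$. An assignment of degrees and markings to the branches
contributes to $\tr_g$ only if it is constant on each cycle of $g$. A
cycle of length one therefore contributes $\tau(\alpha)$. A cycle of
length $r \ge 2$ consists of unmarked branches of a common degree $d$.
It has total degree $rd$ and carries $\tau_d$ at each of its nodes, so
it contributes $t_r$. The total is
$\cor{D_\alpha \tau(a), D_\alpha \tau(b); T}_{t(\alpha)}$.
\end{proof}

\section{Passage to ordinary quantum K-theory}

In this section we remove the inputs $t_2, t_3, \dots$ by a change of
coordinates, finish the proof of Theorem \ref{main}, and compare the
resulting map with that of \cite{gw}.

\subsection{Removing the longer cycles}

The following argument extends Givental's quantum differential equation
\cite{gi} to the variables $t_r$; see Milanov \cite{mi} for the
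equation in the permutation-equivariant theory. We derive it by the
comparison of descendants and ancestors of Kontsevich-Manin \cite{km}.
The poles at roots of unity are familiar from Givental-Tonita
\cite{gt}, and the last step is modelled on the unfoldings of
Hertling-Manin \cite{hm}.

\begin{proposition} \label{remove}
Fix $t_2, t_3, \dots$ as in \eqref{tr}. There is a canonical formal map
$\varphi$ from $QK^0(Y)$ to itself such that, for
$t = (t_1, t_2, \dots)$,
\[ D_{t_1} \varphi (a \star_t b) =
D_{t_1} \varphi(a) \star_{\varphi(t_1)} D_{t_1} \varphi(b). \]
It is the identity modulo terms of positive energy, and it is the
identity if $\tau(0) = 0$.
\end{proposition}

\begin{proof}
Evaluate all correlators at $(t_1, \epsilon t_2, \epsilon t_3, \dots)$,
and write $C_a$ for multiplication by $a$. For a formal variable $y$,
define the invertible operator
\[ S(a) = a - \cor{a ;\, yT/(1 - yT)}. \]
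The derivative $\partial$ with respect to the $r$-th input, in the
direction $b$, adds an $r$-cycle of markings carrying $b$, with a
factor $1/r$. Let $I$ consist of these markings and the marking $z_1$
that carries $a$. Proposition \ref{chain} and the projection formula
give
\[ \frac{yT}{1 - y \bar T} - \frac{yT}{1 - yT} =
\nu_* \left( \frac{yT}{1 - yT} \otimes \frac{yT'}{1 - y \bar T'} \right). \]
Let $\Omega(a)$ be $1/r$ times the correlator of $yT/(1 - y\bar T)$
with $a$ and the $r$-cycle inserted. Cutting the node gives
$\Omega + \partial S = (\Id - S) \Omega$, that is,
\begin{equation} \label{qde}
\partial S = - S\, \Omega .
\end{equation}
The sections $\sigma_{1j}$ define an $\Sg_r$-equivariant surjection
$\C^r \otimes \cO \to \bar L$, where $\C^r$ is the permutation
representation. The Koszul complex gives
$\sum_j (-1)^j \bigwedge^j \C^r \otimes \bar T^j = 0$. Under the trace
of an $r$-cycle this becomes $1 - \bar T^r = 0$. Hence
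$(1 - y^r) \Omega$ is a polynomial in $y$, and for $r = 1$ it equals
$y C_b$.

Put $\hbar = (1-y)/y$, and let $\partial_a$ denote differentiation in
$t_1$ along $a$. We have shown that
\[ - S^{-1} \partial_a S = \hbar^{-1} C_a, \qquad
- S^{-1} \partial_\epsilon S = \hbar^{-1} \Omega_{-1} + \Omega_0 + O(\hbar) \]
for certain operators $\Omega_{-1}$ and $\Omega_0$. Only finitely many
$r$ contribute below any energy bound, so the second expression is the
Laurent expansion of a series whose coefficients are rational in $y$.
Equate mixed partial derivatives of $S$, and take the coefficients of
$\hbar^{-2}$ and $\hbar^{-1}$:
\begin{align*}
[C_a, C_b] &= 0, & \partial_a C_b &= \partial_b C_a, \\
[\Omega_{-1}, C_a] &= 0, &
\partial_\epsilon C_a - \partial_a \Omega_{-1} &= [\Omega_0, C_a].
\end{align*}
Since the product is commutative with unit $1$, the equations on the
left give $C_{a \star b} = C_a C_b$ and $\Omega_{-1} = C_\eta$, where
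$\eta = \Omega_{-1}(1)$. Then
$\partial_a \Omega_{-1} = C_{\partial_a \eta} + \partial_\eta C_a$. In
terms of the vector field $\xi = \partial_\epsilon - \partial_\eta$,
the last equation therefore reads
\begin{equation} \label{lie}
C_{[\xi, a]} = \xi(C_a) - [\Omega_0, C_a].
\end{equation}
By the Leibniz rule this also holds when $a$ depends on
$(t_1, \epsilon)$. The right side of \eqref{lie} is a derivation
applied to $C_a$. So $[\xi,a] = [\xi,b] = 0$ implies
$[\xi, a \star b] = 0$, which says that the flow of $\xi$ preserves the
product.

Let $\varphi$ be the flow from $\epsilon = 1$ to $\epsilon = 0$. It
exists and is unique by successive approximation, because $\eta$ has
positive energy and is polynomial in $\epsilon$ below any energy bound.
If $\tau(0) = 0$ then $\eta = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\kappa_X^G = \varphi \circ \tau$. Neither factor involves a
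choice. The homomorphism property follows from Theorem \ref{hom},
Proposition \ref{remove} and the chain rule.

Suppose that the quotient is free. The stack $\Mbar_1^G(\bA,X,0)$ is
$Y$, and $\rho$ trivializes $T$ on it. So $\kappa_X^G$ agrees with the
classical map \eqref{classical} up to terms that have positive energy
or are at least quadratic in $\alpha$. Choose a linear right inverse
$\iota$ of $\kappa_0$. Then $\kappa_X^G \circ \iota$ is the identity up
to such terms, so it is invertible by successive approximation. Thus
$\iota \circ (\kappa_X^G \circ \iota)^{-1}$ is a right inverse of
$\kappa_X^G$. In the same way $D_\alpha \kappa_X^G \circ \iota$ is
invertible, so $D_\alpha \kappa_X^G$ is onto.
\end{proof}

\subsection{Comparison with the Maurer-Cartan formula}

This subsection is not needed for the proof.

\begin{remark} \label{compare}
Let $\tilde\tau(\alpha)$ be the sum \eqref{tau}, over all
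$d \in H_2^G(X,\Q)$, with the factor $T$ omitted. The map of
\cite[Section 3.2]{gw} is $\mathcal{MC}^{-1} \circ \tilde\tau$, where
\[ \mathcal{MC}(\beta) = \beta + \cor{\ ; 1}_{(\beta,0,\dots)} . \]
(We include the constant term of $\mathcal{MC}$, as is done in
\cite[proof of Lemma 3.6]{gw}.) The proof of Proposition \ref{fibers}
with $v = o$ applies to the zero divisor of $\rho$. It gives
$1 - T = \nu_* \bigotimes T'$, where $\nu$ is the gluing map for all
cuts with infinite base. As in Theorem \ref{hom} we deduce
\begin{equation} \label{mc}
\tilde\tau(\alpha) = \tau(\alpha) + \cor{\ ; 1}_{t(\alpha)} .
\end{equation}
So $\tau$ solves the permutation-equivariant form of the equation that
defines the map of \cite{gw}. Comparing terms of lowest energy shows
that $\tau(0) = 0$ exactly when the canonical bulk deformation of
\cite{gw} vanishes. In that case
$\kappa_X^G = \tau = \mathcal{MC}^{-1} \circ \tilde\tau$.
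\end{remark}

\begin{example} \label{toric} {\rm (A presentation of the projective line)}
Let $G = (\C^\times)^2$ act on $X = \C^3$ with weights $(1,-1)$,
$(1,0)$, $(0,1)$ and polarization $(1,1)$. Then $Y = \P^1$. Let $p$ be
the class of a point, so that $p^2 = 0$ and the Adams operations act by
$\Psi^r p = rp$. All series are power series in $q_1 = q^{(1,0)}$,
which records the degree in $Y$, and $q_2 = q^{(0,1)}$. For an unmarked
affine gauged map of degree $(0,k)$ the first coordinate vanishes, so
$\ev_0$ is constant. For $k = 1$ the moduli stack is an unobstructed
point. So, modulo $q_1$, the $r$-th entry of $t(0)$ is $c_r p$ with
$c_r = q_2^r + O(q_2^{2r})$.

Consider any inputs of the form $t_r \equiv b_r p$ modulo $q_1$. In
degree zero, $\star_t$ is the tensor product and
$\Id + \cor{\,\cdot\,;1}_t$ is multiplication by $1 + \sum_r b_r p$. In
degree one, the evaluation map $\Mbar_{0,n}(\P^1,1) \to (\P^1)^n$ is a
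birational morphism of smooth projective varieties, so it pushes $\cO$
forward to $\cO$. Hence the coefficient of $q_1$ in $\cor{p,p;1}_t$ is
$\exp(\sum_r b_r/r)$. By \eqref{product},
\begin{equation} \label{rank}
\operatorname{rank} (p \star_t p) =
q_1 \exp \Big( \sum_{r \ge 1} b_r / r \Big) + O(q_1^2).
\end{equation}

By \eqref{mc}, $\mathcal{MC}^{-1} \circ \tilde\tau = \varphi' \circ \tau$
for a map $\varphi'$ which, modulo $q_1$, is translation by
$\sum_{r \ge 2} c_r \Psi^r(p)/r = \sum_{r \ge 2} c_r p$. Suppose that
the linearization of $\mathcal{MC}^{-1} \circ \tilde\tau$ at $0$ were a
homomorphism to the ordinary quantum K-ring. Since $D_0 \tau$ is onto,
$D_{\tau(0)} \varphi'$ would be a homomorphism too. It is the identity
modulo $q_1$, so it would preserve the leading coefficient in
\eqref{rank}. This gives $\sum_r c_r / r = \sum_r c_r$, which is false
at order $q_2^2$. So in this example the permutations of unmarked
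bubbles cannot be ignored.
\end{example}

\end{document}
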